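\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Perfect powers and prime powers]{Differences of perfect powers and prime powers for almost all coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cazorla Garc\'ia solved $Cx^2+q^\alpha=y^n$ in coprime integers, with $n\ge3$, for squarefree $C\le 20$ and primes $q<25$. We consider all pairs $(C,q)$, ordered by $Cq$. For almost all of them, we prove that there is no solution with $q^\alpha\le y^{(1-\eps)n}$, and none in which either of the exponents $n,\alpha$ is at most $(Cq)^{o(1)}$. Nothing is assumed about class numbers or the parity of $y$. We also show that every pair has only $O_\eps(1)$ solutions with $n\ge (Cq)^\eps$.
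\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background}
The Lebesgue--Nagell equation $x^2+D=y^n$ asks for the squares and perfect powers at a given distance. Its resolution for $1\le D\le100$ was completed by Bugeaud, Mignotte and Siksek \cite{BMS}. Bennett and Siksek \cite{BS} allowed $D$ to be any power of a prime below $100$, and Patel \cite{Patel} used the primitive divisor theorem \cite{BHV} to treat equations with a coefficient in front of $x^2$. These two extensions meet in the equation
\begin{equation}\label{eqn:main}
Cx^2+q^\alpha=y^n,\quad \gcd(Cx,q,y)=1,\quad x,y,\alpha>0,\quad n\ge3,
\end{equation}
with $C\ge1$ squarefree and $q$ prime. Cazorla Garc\'ia \cite[Theorem 1]{CG} found all of its solutions for $C\le20$ and $q<25$. He observed that the next values, $C=21$ and $q=29$, lead to Thue--Mahler equations of degree $17$, which were beyond computation.

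\subsection{The main result}
We place no bound on $C$ or $q$. Any solution of \eqref{eqn:main} has $q\nmid Cxy$, so a \emph{pair} will mean $(C,q)$ as above with $q\nmid C$. There are $(6/\pi^2+o(1))X\log\log X$ pairs with $Cq\le X$. A property holds for \emph{almost all} pairs if it fails for $o(X\log\log X)$ of these.

\begin{theorem}\label{thm:main}
Let $0<\eps<1$, and let $\delta(t)$ be any function tending to $0$ as $t\to\infty$. For almost all pairs $(C,q)$, equation \eqref{eqn:main} has no solution satisfying either of the following conditions:
\begin{enumerate}[(i)]
\item $q^\alpha\le y^{(1-\eps)n}$;
\item $\min\{n,\alpha\}\le (Cq)^{\delta(Cq)}$.
\end{enumerate}
\end{theorem}

For instance, for almost all pairs the equation $Cx^2+q=y^n$ has no solution in positive integers with $n\ge3$. The proof combines two results. The first is quantitative and holds for each prime $q$ separately.

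\begin{theorem}\label{thm:fixedq}
Let $q$ be prime and $\max\{3,q\}\le N\le X$. The number of squarefree $C\le X$ for which \eqref{eqn:main} has a solution with $n\le N$, and $x,y,\alpha$ arbitrary, is
\[
\ll X\left(\frac{\log N}{\log X}\right)^{1/60},
\]
where the implied constant is absolute.
\end{theorem}

The second, Proposition \ref{prop:field}, bounds the number of solutions with large exponent attached to one quadratic field. It also gives a statement with no exceptional pairs. Here solutions with the same $(x,\alpha)$ are counted once.

\begin{theorem}\label{thm:every}
For each $\eps>0$ there is a constant $M(\eps)$ such that, for every pair $(C,q)$, equation \eqref{eqn:main} has at most $M(\eps)$ solutions with $n\ge(Cq)^\eps$.
\end{theorem}

Letting $\delta$ decrease slowly in Theorem \ref{thm:main}, we deduce that, for any function $g(t)\to\infty$, almost all pairs have at most $g(Cq)$ solutions in total. One expects that almost all pairs have none. We do not prove this, and Section \ref{Sec:conclusions} describes the case that remains.

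\subsection{Comparison with previously existing literature}
The resolutions in \cite{BMS,BS,CG,Patel} rest on a computation for each choice of coefficients. Our theorems add no explicit pair to the tables of \cite{CG}, but they apply to a set of pairs of density one. They include the two cases which escape the primitive divisor theorem, namely $y$ even and $n$ dividing the class number of $\Q(\sqrt{-Cq^\alpha})$. For $y$ even, the later paper \cite{CG2} gives a criterion which excludes the prime exponents above a bound depending on $(C,q)$. Lombardo \cite{Lombardo} has recently applied interpolation determinants to $a^2-D=b^p$ for individual positive $D$.

For fixed $n$, Theorem \ref{thm:fixedq} concerns $\Z[1/q]$-points on quadratic twists of finitely many curves. Integral points on such twists were studied by Granville \cite{Granville} and, for elliptic curves, by Browning and Chan \cite{BC}, whose local arguments are related to those in Section \ref{Sec:small}. The point of Theorem \ref{thm:fixedq} is that the degree $n$ may be as large as a small power of $C$.

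Several ideas are borrowed. In Section \ref{Sec:runge}, the graph of factorisations comes from Erd\H{o}s \cite{Erdos}, and Runge's method is applied at all conjugates at once, as in Mih\u{a}ilescu's proof of Catalan's conjecture \cite{Mihailescu}. Section \ref{Sec:LFL} uses Laurent's interpolation determinants \cite{Laurent}, the gain from simultaneous linear forms exploited by Loxton \cite{Loxton}, and an extremal subgroup in the manner of Philippon and Waldschmidt \cite{PW}.

\subsection{Structure of the paper}
Section \ref{Sec:small} deals with $n=3,4,5,7$, and Section \ref{Sec:runge} with prime exponents from $11$ up to a power of $C$. Section \ref{Sec:LFL} treats all larger exponents. The three theorems are deduced in Section \ref{Sec:conclusions}. Throughout, $\ell$ is a prime, $X$ is large and $h(\cdot)$ is the absolute logarithmic height. Implied constants in Sections \ref{Sec:small} and \ref{Sec:runge} are absolute.

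\section{Small exponents: $n=3,4,5$ and $7$}\label{Sec:small}

\begin{proposition}\label{prop:small}
Let $q\le X$ and $n\in\{3,4,5,7\}$. Then \eqref{eqn:main} has a solution with exponent $n$ for $\ll X(\log q/\log X)^{1/60}$ squarefree integers $C\le X$.
\end{proposition}

We need three standard facts. First, if $g\ge0$ is multiplicative, supported on squarefree integers and bounded on primes, then \cite[Chapter III.3]{Tenenbaum}
\begin{equation}\label{eqn:HR}
\sum_{a\le Y}g(a)\ll \frac{Y}{\log 2Y}\exp\Big(\sum_{\ell\le Y}\frac{g(\ell)}{\ell}\Big)\qquad(Y\ge1),
\end{equation}
with a constant depending only on the bound. The second is a case of \cite[Theorem 1]{ES}.

\begin{lemma}[Evertse and Silverman]\label{lemma:ES}
Let $f\in\Z[T]$ be separable, with $3\le\deg f\le6$ and splitting field $F$. Let $S$ be a finite set of primes containing those dividing the leading coefficient or the discriminant of $f$. Then $f(t)$ is a rational square for at most $c_0^{1+\#S}(\#Cl(F)[2])^2$ $S$-integers $t$, where $c_0$ is absolute.
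\end{lemma}

\begin{lemma}\label{lemma:chars}
For a primitive nonprincipal character $\chi$, put
\[
E(\chi)=\exp\sup_Y\Big|\sum_{\ell\le Y}\chi(\ell)/\ell\Big|.
\]
Let $B\ge3$. All $\chi$ of conductor at most $B$ satisfy $E(\chi)\ll B^{1/8}$, and all but $O(B^{1/2})$ of them satisfy $E(\chi)\ll\log\log B$.
\end{lemma}

\begin{proof}
By the Siegel--Walfisz theorem, the primes above $\exp(B^{1/8})$ contribute $O(1)$ to the sum. This gives the first bound. By the zero-density estimate \cite[Theorem 12.2]{Montgomery}, all but $O(B^{1/2})$ of the $L(s,\chi)$ have no zero with $\Re s>0.99$ and $|\Im s|\le B$. For these, the explicit formula gives $\psi(t,\chi)\ll(t^{0.99}+t/B)\log^2(tB)$. Hence the primes between $(\log B)^{400}$ and $\exp(B^{1/8})$ also contribute $O(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:small}]
\emph{Case 1: $n\nmid\alpha$.} Let $F=\Q(\zeta_n,q^{1/n})$ if $n$ is odd, and $F=\Q(i,\sqrt q)$ if $n=4$. If $\ell\mid C$ and $\ell\equiv1\pmod n$, the congruence $y^n\equiv q^\alpha\pmod\ell$ forces $\ell$ to split completely in $F$.

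For $1<s\le3$ we have the standard inequality $-\zeta_F'/\zeta_F(s)\le (s-1)^{-1}+O(\log q)$. Integrate it from $s_1=1+1/\log X$ to $s_2=1+1/\log q$, and note that $\sum_{q<\ell\le X}|\ell^{-s_1}-\ell^{-s_2}-\ell^{-1}|\ll1$. We obtain
\[
\sum_{\substack{q<\ell\le X\\ \ell\text{ splits completely}}}\frac1\ell\le\frac1{[F:\Q]}\log\frac{\log X}{\log q}+O(1).
\]
Since $1/\varphi(n)-1/[F:\Q]=1/n$, \eqref{eqn:HR} leaves $\ll X(\log q/\log X)^{1/n}$ values of $C$.

In the remaining cases $Cx^2=y^n-z^n$, where $z$ is a power of $q$, and $y/z$ determines $C$.

\emph{Case 2: $n\mid\alpha$ and $n\ne3$.} Consider a linear factor $y\mp z$, the lower sign occurring only for $n=4$. Let $a$ and $b$ be the squarefree parts of this factor and of its cofactor. The gcd of the two factors divides $n$, so $ab\le49X$. With $f=(T^n-1)/(T\mp1)$, one of $bf(y/z)$ and $bqf(y/z)$ is a square. By Lemma \ref{lemma:ES}, each $b$ arises from $\ll c_0^{\omega(b)}$ values of $C$.

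Put $W=7+(\log X)^{c_0}$. By \eqref{eqn:HR}, the case $a>W$ accounts for $\ll X/\log X$ values of $C$. If $a\le W$ for each linear factor, every prime $\ell>W$ dividing $C$ divides the cyclotomic form $\Phi_n(y,z)$, and so $\ell\equiv1\pmod n$. There are $\ll X(\log W/\log X)^{1/2}$ such $C$.

\emph{Case 3: $n=3$ and $3\mid\alpha$.} Write
\[
y-z=3^iau^2,\qquad y^2+yz+z^2=3^jbv^2,
\]
with $i,j\in\{0,1\}$ and $a,b$ squarefree and prime to $3$. Then $C\in\{ab,3ab\}$, and the primes dividing $b$ are $1$ modulo $3$. Moreover, $d=3^{1-j}b$ is a nonzero square modulo each odd $\ell\mid a$.

Suppose first that $d>1$, and let $\chi,\chi'$ be the characters of $\Q(\sqrt d)$ and $\Q(\sqrt{-3d})$. Define a multiplicative weight $\nu$ on squarefree integers by $\nu(3)=1$ and $\nu(\ell)=2/3$ or $3/2$ according as $\ell\equiv1$ or $2\pmod3$. For fixed $b,j$, apply \eqref{eqn:HR} with $g(\ell)=\nu(\ell)(1+\chi(\ell))/2$ for $\ell>3$. The possible $a$ have total weight
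\[
\ll \frac Xb\Big(\log\frac{2X}b\Big)^{-11/24}E(\chi)E(\chi').
\]
The possible $b\le B$ have total weight $\ll B(\log 2B)^{-2/3}$. Summing over dyadic ranges of $b$ and using Lemma \ref{lemma:chars}, we find that the $C$ which occur have total weight $\ll X(\log X)^{-1/8}(\log\log X)^2$. This gives an acceptable bound for the number with $\nu(C)\ge(\log X)^{-1/10}$. There are $\ll X(\log X)^{-1/60}$ other $C$, because $\sum_{C\le X}\nu(C)^{-1}\ll X(\log X)^{1/12}$ by \eqref{eqn:HR}.

Now let $d=1$. Then $y=z+3s$, with $s>0$ prime to $z$, and $v^2=z^2+3zs+3s^2$. Write $(v-z)/s=A/B$ in lowest terms and put $B'=3B-2A$. Then $s/z=BB'/(A^2-3B^2)$, and the gcd of this numerator and denominator divides $3$. Hence, for some $g\in\{\pm1,\pm3\}$,
\[
BB'=gs,\qquad A^2-3B^2=B'^2-3(A-2B)^2=gz.
\]
As $\gcd(B,B')\le2$, one of $B,B'$ has squarefree part $b'$ with $|b'|\le4\sqrt X$. Write $z=q^{2k+e}$ with $e\in\{0,1\}$, and put $t=B/q^k$ or $t=B'/q^k$ accordingly. For some $e'\in\{0,1\}$, the number
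\[
b'q^{e'}t(3t^2+gq^e)\qquad\text{or}\qquad 3b'q^{e'}t(t^2-gq^e)
\]
is a square. The splitting field $F$ is at most quadratic and unramified at primes not dividing $6q$, so $\#Cl(F)[2]\le4$. Given $g$ and $e$, the value of $t$ leaves at most two choices for $A/B$, and thus for $C$. By Lemma \ref{lemma:ES}, we obtain $\ll\sqrt X(\log X)^{O(1)}$ values of $C$.
\end{proof}

\section{The case where $n=p\ge11$: combining different values of $C$}\label{Sec:runge}

\begin{proposition}\label{prop:medium}
Let $q\le N\le X$. Then \eqref{eqn:main} has a solution with $n=p$ prime and $11\le p\le N$ for $\ll X\log(N\log X)/\log X$ squarefree integers $C\le X$.
\end{proposition}

Fix $p$, $q$ and $j\in\{0,\dots,p-1\}$, and put $a=q^j$. The solutions with $\alpha\equiv j\pmod p$ satisfy
\[
y^p-az^p=Cx^2,
\]
where $z\ge1$ is a power of $q$. We denote such a solution by $(y,z)$, and we let $C$ vary. A \emph{box} is the set of solutions with
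\[
H\le y<H^{3/2},\qquad Z\le z<ZH^{1/5},
\]
for given $H\ge(17q)^{10}$ and $Z\ge1$.

Let $A=\Q[T]/(T^p-a)$, and let $\vartheta$ be the image of $T$. Thus $A\cong\Q(q^{1/p})$ if $j\neq0$, and $A\cong\Q\times\Q(\zeta_p)$ if $j=0$. Fix a box. Let $\Omega$ consist of the $p$ homomorphisms $A\to\CC$ and, if $Z>4$, also of the $p$ homomorphisms $A\to\CC_q$. For each solution choose $\sqrt y$ in $\CC$ and in $\CC_q$, and for $\sigma\in\Omega$ put
\[
s_\sigma(y,z)=\sqrt y\sum_{k\ge0}\binom{1/2}{k}\Big(-\frac{z\,\sigma(\vartheta)}{y}\Big)^k.
\]
Since $az^p<y^p$ and $4^k\binom{1/2}k\in\Z$, the series converges, and its value is a square root of $\sigma(y-z\vartheta)$.

\begin{lemma}\label{lemma:runge}
Let $(y_i,z_i)$, for $1\le i\le m\le2p/5$, be solutions in the box, with repetitions allowed. Suppose that some $\xi\in A$ satisfies $\sigma(\xi)=\prod_i s_\sigma(y_i,z_i)$ for all $\sigma\in\Omega$. Then $G(T)=\prod_i(y_i-z_iT)$ is a square in $\Q[T]$.
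\end{lemma}

\begin{proof}
We have $\xi^2=G(\vartheta)$, so $\xi$ is integral. Write $\xi=P(\vartheta)$, where $P=\sum_{k<p}a_kT^k\in\Q[T]$, and expand $\prod_i(1-z_iT/y_i)^{1/2}=\sum_k c_kT^k$. For $p/2<k<p$, the rational integer $b_k=\operatorname{Tr}(\xi\vartheta^{p-k})=pa\,a_k$ satisfies
\[
b_k=pa\prod_i\sqrt{y_i}\ \sum_{l\ge0}c_{k+lp}\,a^l
\]
in $\CC$, and also in $\CC_q$ if $Z>4$.

Let $\tau=\max_i z_i/y_i\le ZH^{-4/5}$. Then $a\tau^p<1$. Also $\sum_k|c_k|\tau^{-k}\le2^m$, because $\sum_k|\binom{1/2}k|=2$. Therefore $|b_k|\le pa\,2^mH^{3m/4}\tau^k$. On the other hand, $|b_k|_q\le(4/Z)^k$. This follows from the series if $Z>4$, and is trivial otherwise. Thus
\[
|b_k|\,|b_k|_q\le p\,q^p2^pH^{3p/10}(4H^{-4/5})^k\le(16q)^pH^{-p/10}<1,
\]
and so $b_k=0$. Now $P^2$ and $G$ have degree less than $p$ and agree modulo $T^p-a$. Hence they are equal.
\end{proof}

\begin{lemma}\label{lemma:graph}
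Let $1\le W\le\sqrt X$. The number of $C\le X$ which have a divisor in $(W,2W]$ and arise from a solution in the box is at most $(pq\log X)^{O(1)}(X/W+X^{3/4})$.
\end{lemma}

\begin{proof}
A \emph{label} is a squarefree integer $u$ prime to $q$, together with a root of $T^p-a$ modulo $u$. By the Brun--Titchmarsh inequality, the number of labels with $u\le U\le X$ is at most
\[
U\prod_{\substack{\ell\le X\\ \ell\equiv1\ (p)}}\Big(1+\frac{p-1}{\ell}\Big)\le U(\log X)^{O(1)}.
\]
For each $C$, choose one solution $(y,z)$ and one factorisation $C=uv$ with $W<v\le2W$. Join the left vertex $(u,\,y/z\bmod u)$ to the right vertex $(v,\,y/z\bmod v)$. This gives a simple bipartite graph with one edge for each $C$. It has $n_1\le(\log X)^{O(1)}X/W$ left vertices and $n_2\le(\log X)^{O(1)}W$ right vertices.

We claim that two right vertices have fewer than $R=p(32pq)^{20}$ common neighbours. Given this, the left degrees $d$ satisfy $\sum d(d-1)\le Rn_2^2$. By the Cauchy--Schwarz inequality there are at most $n_1+n_2\sqrt{Rn_1}$ edges, as required.

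Suppose that the claim fails. Let $(y_i,z_i)$ and $(y_i',z_i')$ correspond to the two edges at the $i$-th common neighbour, for $1\le i\le R$. Put $r=\lfloor p/10\rfloor\ge p/20$, and for each subset $I\subset\{1,\dots,R\}$ of size $r$ put
\[
\eta_I=\prod_{i\in I}(y_i-z_i\vartheta)(y_i'-z_i'\vartheta).
\]
The element $y-z\vartheta$ has norm $Cx^2$, so it is prime to $q$. For $\ell\nmid pq$, the only prime above $\ell$ that can divide it is the degree one prime $(\ell,y-z\vartheta)$, and the exponent is odd exactly when $\ell\mid C$. So each label accounts for a definite set of primes with odd exponent, and the left labels cancel in $\eta_I$. Therefore, away from $p$, the parities of the valuations of $\eta_I$ do not depend on $I$.

At most $p$ primes of $A$ lie above $p$, and there are at most $2^p$ units modulo squares. By Minkowski's bound, the class number of $A$ is at most $|\operatorname{disc}A|\,\zeta(2)^p\le(2pq)^p$. Hence we may write $\eta_I=\beta\xi_I^2$, with $\beta$ in a set of at most $(8pq)^p$ representatives. Fix square roots of all the $\sigma(\beta)$. Then
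\[
\prod_{i\in I}s_\sigma(y_i,z_i)s_\sigma(y_i',z_i')=\pm\sqrt{\sigma(\beta)}\,\sigma(\xi_I)\qquad(\sigma\in\Omega),
\]
and there are at most $4^p$ patterns of signs. Since $\binom Rr\ge(R/r)^r>(32pq)^p$, two sets $I\ne J$ have the same $\beta$ and the same signs.

Lemma \ref{lemma:runge} now applies with $\xi=\beta\xi_I\xi_J$ and $m=4r$. However, the $2R$ solutions belong to distinct values of $C$, so their ratios $y/z$ are distinct. As $I\ne J$, the polynomial $G$ has a simple root, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:medium}]
By \cite[Theorem 2.2]{BEG}, if $n\ge3$, if $a,b$ are positive integers, and if $t^n-a=bs^2$ with $t,s\in\Z[1/q]$, then
\begin{equation}\label{eqn:BEG}
h(t)\le(8n)^{424n^4}q^{20n^3}\max\{a,b\}^{50n^4}.
\end{equation}
Taking $t=y/z$ and $b\in\{C,Cq\}$, we get $\log\log y\ll p^5\log X$. As $z<y$, the solutions with $y\ge(17q)^{10}$ are covered by $O(p^5\log X)$ boxes for each $p$ and $j$. The other solutions give $N^{O(1)}$ values of $C$.

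Apply Lemma \ref{lemma:graph}, and sum over $p$, $j$, the boxes and dyadic values of $W$. For $1\le V\le\sqrt X$, the number of relevant $C$ with a divisor in $(V,\sqrt X]$ is at most
\[
(N\log X)^{c_1}(X/V+X^{3/4}),
\]
with $c_1$ absolute. Take $V=(N\log X)^{c_1+1}$. We may assume that $V\le X^{1/8}$, since otherwise the proposition is trivial. The bound is then $O(X/\log X)$.

If $C$ has no divisor in $(V,\sqrt X]$, its prime factors up to $\sqrt X$ are at most $V$. So is their product, since otherwise $C$ would have a divisor in $(V,V^2]$. Thus $C=u$ or $C=u\ell$ with $u\le V$. There are $\ll X\log V/\log X$ such integers.
\end{proof}

\section{Linear forms in logarithms}\label{Sec:LFL}

To a solution of \eqref{eqn:main} we attach the field $K=\Q(\sqrt{-Cq^\alpha})$, of class number $h_K$, and the element
\[
\theta=\frac{x\sqrt C+\sqrt{-q^\alpha}}{x\sqrt C-\sqrt{-q^\alpha}}\in K.
\]
We have $\theta\bar\theta=1$ and $\theta+\theta^{-1}=2-4q^\alpha/y^n$. Hence $\theta$ determines $q^\alpha/y^n$, and so it determines $C,q,x$ and $\alpha$. The same relations show that $\theta$ is a unit away from $y$, and that each $\ell\mid y$ splits in $K$, with $\theta$ having valuations $\pm\operatorname{ord}_\ell(y^n/4)$ at the two primes above $\ell$. Therefore
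\begin{equation}\label{eqn:ideal}
(\theta)=\fd\,\fc^n,\qquad \fc=\mathfrak a/\bar{\mathfrak a},\qquad N\mathfrak a=y.
\end{equation}
Here $\fd=(1)$ if $y$ is odd, and $\fd=(\bar{\mathfrak p}/\mathfrak p)^2$ for a prime $\mathfrak p\mid2$ if $y$ is even. Accordingly, $2h(\theta)$ equals $\log y^n$ or $\log(y^n/4)$.

For $w=\infty$ or $w$ prime, fix an embedding $K\to\CC_w$, where $\CC_\infty=\CC$, and let $|\cdot|_w$ extend the usual absolute value on $\Q$. Since $(\theta-1)^2=-4\theta q^\alpha/y^n$,
\begin{equation}\label{eqn:close}
|\theta-1|_\infty=2q^{\alpha/2}y^{-n/2},\qquad|\theta-1|_q\le q^{-\alpha/2}.
\end{equation}

\begin{proposition}\label{prop:field}
Let $0<\eps<1$ and $X\ge X_0(\eps)$. Fix an imaginary quadratic field $K$, and let $w=\infty$ or let $w\le X$ be prime. Then only $O_\eps(1)$ elements $\theta\in K$ arise from pairs with $Cq\le X$ and solutions with
\begin{equation}\label{eqn:hyp}
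n\ge X^\eps,\qquad|\theta-1|_w\le y^{-\eps n}.
\end{equation}
\end{proposition}

We begin with a crude bound for the exponent.

\begin{lemma}\label{lemma:crude}
Every solution of \eqref{eqn:main} has $n\le(Cq)^{O(1)}$.
\end{lemma}

\begin{proof}
Let $\beta$ and $\gamma$ generate $\fd^{h_K}$ and $\fc^{h_K}$. Then $h(\beta)\ll h_K$ and $h(\gamma)\ll h_K\log y$, and
\[
\Lambda=\theta^{12h_K}-1=\beta^{12}\gamma^{12n}-1\ne0.
\]
The theorems of Matveev and Yu, in the form of \cite[Proposition 3.10]{BEG}, give
\[
\log|\Lambda|_w\ge-O\big(q^2\max\{1,h(\beta)\}\max\{1,h(\gamma)\}\log n\big)\qquad(w=\infty,q).
\]
By \eqref{eqn:close}, $|\Lambda|_\infty|\Lambda|_q\le24h_Ky^{-n/2}$. Hence $n/\log n\ll q^2h_K^2$, and $h_K\ll Cq$.
\end{proof}

\subsection{A zero estimate}
Let $D_1,\dots,D_s,L$ be positive integers and put $c=(s+1)!$. We write $(x_1,\dots,x_s,\phi)$ for the coordinates on the group $\CC^s\times\CC^*$, and call its law addition. For a subspace $W\subset\CC^s$, let $\mu(W)$ be the maximum of $\prod_{j\in J}D_j$ over the sets $J$ such that $(x_j)_{j\in J}$ is a coordinate system on $W$. Call $J$ \emph{optimal} if it attains the maximum. Exchanging one index shows that, for optimal $J$,
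\begin{equation}\label{eqn:greedy}
\text{on $W$, each $x_j$ is a linear combination of the $x_i$ with $i\in J$, $D_i\ge D_j$.}
\end{equation}

\begin{lemma}\label{lemma:zero}
Let $\Sigma\subset\CC^s\times\CC^*$ be a finite set which projects injectively to $\CC^s$, with $\#\Sigma>c^sLD_1\cdots D_s$. Suppose that, for every subspace $W$, each coset of $W\times\{1\}$ contains at most $\mu(W)$ points of $\Sigma$. Then there are a subspace $V$, an optimal set $J$ for $V$, and a set $\Sigma'\subset V\times\CC^*$ on which the functions
\[
\phi^l\prod_{j\in J}x_j^{k_j}\qquad(0\le l\le L,\quad0\le k_j\le D_j)
\]
are linearly independent. Each point of $\Sigma'$ is a sum of at most $s+1$ differences of points of $\Sigma$.
\end{lemma}

\begin{proof}
Choose $V$ of least dimension $k$ such that some coset of $V\times\CC^*$ contains more than $c^kL\mu(V)$ points of $\Sigma$. By hypothesis $V$ exists and $k\ge1$. Subtracting one of these points from all of them gives a set $\Sigma_1\subset V\times\CC^*$. Let $\Sigma'$ consist of the sums of $k+1$ points of $\Sigma_1$, and let $J$ be optimal for $V$. By \eqref{eqn:greedy} and the exchange lemma, every subspace of $V$ has an optimal set contained in $J$.

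Suppose that the functions are dependent on $\Sigma'$. Apply Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Philippon} to $\mathbb G_a^k\times\mathbb G_m\subset(\mathbb P^1)^{k+1}$, with the coordinates $(x_j)_{j\in J}$ and $\phi$. It gives a proper connected algebraic subgroup $W\times H$ of $V\times\CC^*$ such that, if $\Sigma_1$ meets $\rho$ of its cosets, then
\[
\rho\,\mu(W)L^{\dim H}\le c\,\mu(V)L.
\]
If $H=\{1\}$, then $\#\Sigma_1\le\rho\mu(W)\le cL\mu(V)$. If $H=\CC^*$, then $\dim W<k$, and the minimality of $k$ gives $\#\Sigma_1\le\rho\,c^{k-1}L\mu(W)\le c^kL\mu(V)$. Both bounds contradict the choice of $V$.
\end{proof}

\subsection{Bounding the multiplicative rank}
In the next lemma the class group costs a power of $X$ only once, while each solution saves a small power of $X$. Implied constants may now depend on $\eps$.

\begin{lemma}\label{lemma:rank}
Let $m=\lceil12/\eps\rceil$. The elements $\theta$ in Proposition \ref{prop:field} with a given ideal $\fd$ generate a group of rank at most $m$.
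\end{lemma}

\begin{proof}
Suppose not. Then there are $\theta_1,\dots,\theta_m$ among them, with data $y_i,n_i,\fc_i$ as in \eqref{eqn:ideal}, such that $\fd^a\prod\fc_i^{e_i}=(1)$ implies $e_1=\dots=e_m=0$. Put
\[
s=m+2,\quad\kappa=X^{\eps/2},\quad R=\lceil\log^2X\rceil,\quad L=R^{s+1},\quad B=12h_Kn_1\cdots n_m.
\]
By Lemma \ref{lemma:crude}, $B\le X^{O(1)}$. Let $D$ be an integer which is large in terms of all these data, and set
\[
T=LD,\quad d_i=\Big\lfloor\frac D{\log y_i}\Big\rfloor,\quad D_i=\Big\lceil\frac{2Ld_i}{\kappa}\Big\rceil\quad(i\le m),\quad D_{m+1}=D_{m+2}=T.
\]
Every $D_j$ is at most $T$. For $i\le m$ let $\lambda_i=n_i^{-1}\log\theta_i\in\CC_w$, using the series at $1$. By \eqref{eqn:hyp},
\[
|\lambda_i|_w\le2n_iy_i^{-\eps n_i}\le y_i^{-2\kappa}.
\]
Let $\beta$ generate $\fd^{h_K}$, with $\beta=1$ if $\fd=(1)$. Put $\lambda_{m+1}=h_K^{-1}\log\beta$, using the principal or the $w$-adic logarithm. Put $\lambda_{m+2}=2\pi\sqrt{-1}$ if $w=\infty$, and $\lambda_{m+2}=0$ otherwise. If $w=\infty$, all the $\lambda_j$ are purely imaginary.

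\emph{Step 1: the points.} Use the class group of $K$ if $w=\infty$, and the ray class group modulo $w^2$ otherwise. In the latter case \eqref{eqn:hyp} implies $w\nmid y_i$. The group has order at most $X^5$. Sort the ideals $\fd^a\prod\fc_i^{e_i}$, with $0\le a<D$ and $0\le e_i<d_i$, into classes, and subtract a fixed exponent vector in the most frequent class. We obtain at least $X^{-5}D\prod d_i$ vectors $(a,e)$, with $|a|<D$ and $|e_i|<d_i$, for which this ideal has a generator $\phi$, where $\phi\equiv1\pmod{w^2}$ if $w$ is finite. Choose one $\phi$ for each vector. It has norm $1$ and height $O(D)$.

Put $x_i=e_i$ for $i\le m$, and $x_{m+1}=a-\sum e_i/n_i$. The units of $K$ have order dividing $12$, so \eqref{eqn:ideal} gives $\phi^B=\beta^{Bx_{m+1}/h_K}\prod\theta_i^{Be_i/n_i}$. Consequently
\begin{equation}\label{eqn:exp}
\phi=\prod_{j=1}^s\exp(\lambda_jx_j)
\end{equation}
for suitable $x_{m+2}$. Indeed, if $w=\infty$, this holds for exactly $D$ values $x_{m+2}\in B^{-1}\Z\cap[0,D)$, and we use all of them. If $w$ is finite, we use $x_{m+2}=0,\dots,D-1$. In that case $\log\phi=\sum\lambda_jx_j$. Both $\log\phi$ and the terms with $j\ne m+1$ have absolute value at most $w^{-2}$, so the remaining term does too, and \eqref{eqn:exp} follows.

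Let $\Sigma$ be the resulting set of points $(x_1,\dots,x_s,\phi)$. It projects injectively to $\CC^s$. Since $\kappa^m\ge X^6$,
\[
\#\Sigma\ge X^{-5}D^2\prod d_i>c^sL^3D^2(3L/\kappa)^m\prod d_i\ge c^sLD_1\cdots D_s.
\]
By the choice of the $\fc_i$, the value of $\phi$ determines $x_1,\dots,x_m$. It also determines $x_{m+1}$ if $\fd\ne(1)$, whereas $\lambda_{m+1}=0$ if $\fd=(1)$. So the points with a given $\phi$ lie in a grid with at most $2D\le T$ points on each side, parallel to the plane $\Pi$ of the last two additive coordinates. A coset of $W$ meets this grid in at most $T^{\dim(W\cap\Pi)}\le\mu(W)$ points.

Lemma \ref{lemma:zero} therefore supplies $V$, $J$ and $\Sigma'$. On $\Sigma'$ we still have \eqref{eqn:exp}, and
\[
Bx_j\in\Z,\qquad|x_i|\ll d_i\ \ (i\le m),\qquad|x_{m+1}|,\,|x_{m+2}|,\,h(\phi)\ll D.
\]
Moreover $x_1,\dots,x_m\in\Z$, and $|\lambda_jx_j|_w\le w^{-2}$ for all $j$ if $w$ is finite.

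\emph{Step 2: a lower bound.} The $M=(L+1)\prod_{j\in J}(D_j+1)$ functions
\[
\phi^l\prod_{j\in J}\binom{Bx_j}{k_j}\qquad(0\le l\le L,\quad0\le k_j\le D_j)
\]
are independent on $\Sigma'$. Evaluating them at $M$ suitable points, with one column for each function, gives a determinant $\Delta\in K^*$. Each binomial coefficient is an integer of absolute value at most $(3+3B|x_j|/D_j)^{D_j}\le X^{O(T)}$. Also $Lh(\phi)\ll T$ and $\log M\ll T$. Estimating row by row gives $h(\Delta)\ll MT\log X$. By Liouville's inequality,
\begin{equation}\label{eqn:lower}
\log|\Delta|_w\ge-2h(\Delta)\ge-O(MT\log X).
\end{equation}

\emph{Step 3: an upper bound.} In $\phi^l=\prod_j\exp(l\lambda_jx_j)$, replace the $j$-th factor by its Taylor polynomial of degree less than $k=RD_j$. With $z=l\lambda_jx_j$, the error is at most $(3|z|/k)^k$ if $w=\infty$, and at most $(w|z|_w)^k$ otherwise. For $j>m$ this is at most $2^{-RT}$, since $|z|\ll T$ in the first case and $|z|_w\le w^{-2}$ in the second. For $j\le m$ the base is $O(Xy_j^{-2\kappa})$, so the error is at most
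\[
y_j^{-\kappa RD_j}\le\exp(-2RLd_j\log y_j)\le2^{-RT}.
\]
Each exponential has absolute value $1$. Our matrix is thus $A_0+A_1$, where the entries of $A_0$ and $A_1$ are bounded by $X^{O(T)}$ and $2^{-RT}X^{O(T)}$ respectively. Each column of $A_0$ lists the values of a polynomial of degree at most $(R+1)D_j$ in $x_j$, for $1\le j\le s$.

Give $x_j$ the weight $1/D_j$. These polynomials have weight at most $s(R+1)$. By \eqref{eqn:greedy}, this remains true when we rewrite them on $V$ in the coordinates $(x_j)_{j\in J}$. Hence
\[
\operatorname{rank}A_0\le\big(s(R+1)\big)^s\prod_{j\in J}(D_j+1)\le M/2.
\]
Expand $\Delta$ by multilinearity in its columns. Every nonzero term takes at least $M/2$ columns from $A_1$, and so
\[
\log|\Delta|_w\le-\tfrac12MRT\log2+O(MT\log X).
\]
As $R\ge\log^2X$, this contradicts \eqref{eqn:lower} for $X\ge X_0(\eps)$.
\end{proof}

\subsection{Finishing the proof of Proposition \ref{prop:field}}
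We use the quantitative Roth theorem \cite{BvdP} (see also \cite[Section 6.5]{BG}) in the following form. For each $r$ there is a constant $c(r)$, independent of the quadratic field $K$ and of $w$, such that if $\rho\in\CC_w$ has degree at most $r$ over $K$, then at most $c(r)$ elements $\xi\in K$ satisfy
\begin{equation}\label{eqn:roth}
|\xi-\rho|_w\le e^{-10h(\xi)},\qquad h(\xi)\ge c(r)(1+h(\rho)).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:field}]
There are at most three choices for $\fd$, and we fix one. Let $r=\lceil20/\eps\rceil$, and define $\theta^{1/r}\in\CC_w$ by the binomial series at $1$. Since $|\theta-1|_w\le e^{-2\eps h(\theta)}$ and $h(\theta)\gg X^\eps$, we have
\begin{equation}\label{eqn:root}
|\theta^{1/r}-1|_w\le\tfrac14e^{-\eps h(\theta)}.
\end{equation}
By Lemma \ref{lemma:rank}, the numbers $\theta^{1/r}$ lie in at most $6r^{m+1}$ cosets of $K^*$. List the $\theta$ belonging to one coset as $\theta_1,\theta_2,\dots$, in order of nondecreasing height.

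For $i<j$, the number $\xi_{ij}=\theta_j^{1/r}/\theta_i^{1/r}$ lies in $K\setminus\{1\}$. It satisfies $h(\xi_{ij})\le2h(\theta_j)/r\le\eps h(\theta_j)/10$ and, by \eqref{eqn:root}, $|\xi_{ij}-1|_w\le e^{-\eps h(\theta_i)}$. Liouville's inequality gives $\eps h(\theta_i)\le\eps h(\theta_j)/5+2$, whence $h(\theta_j)\ge4h(\theta_i)$.

Now take $\rho=1/\theta_1^{1/r}$, so that $h(\rho)=h(\theta_1)/r\ge1$. Then
\[
|\xi_{1j}-\rho|_w\le e^{-\eps h(\theta_j)}\le e^{-10h(\xi_{1j})},\qquad h(\xi_{1j})\ge(4^{j-1}-1)h(\rho).
\]
Thus all but $O_\eps(1)$ of the distinct numbers $\xi_{1j}$ satisfy \eqref{eqn:roth}, and the list has length $O_\eps(1)$.
\end{proof}

\section{Conclusions}\label{Sec:conclusions}

\begin{proof}[Proof of Theorem \ref{thm:fixedq}]
After replacing $y$ by a power of itself, we may assume that $n\le N$ is $4$ or an odd prime. The bounds in Propositions \ref{prop:small} and \ref{prop:medium} are both $\ll X(\log N/\log X)^{1/60}$.
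\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every}]
We may assume that $\eps\le1/5$. Suppose that $X=Cq$ is large in terms of $\eps$. By \eqref{eqn:close}, a solution with $n\ge X^\eps$ has $|\theta-1|_w\le\sqrt2\,y^{-n/4}\le y^{-\eps n}$ for $w=\infty$ or $w=q$. Apply Proposition \ref{prop:field} to these two places and to the two fields $\Q(\sqrt{-C})$ and $\Q(\sqrt{-Cq})$. Each of the finitely many remaining pairs has finitely many solutions, by Lemma \ref{lemma:crude} and \eqref{eqn:BEG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\eps\le1/2$. Fix $0<\eta\le\eps/3$. We count the pairs with $Cq\le X$ which have a solution satisfying (i) or (ii). Discard the $O_\eta(X)$ pairs with $Cq\le\sqrt X$ or $q>X^\eta$. For large $X$, the others have $(Cq)^{\delta(Cq)}\le X^{\eta/2}$.

By Theorem \ref{thm:fixedq}, the number of these pairs having a solution with $n\le X^\eta$ is
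\[
\ll\eta^{1/60}\sum_{q\le X^\eta}\frac Xq\ll\eta^{1/60}X\log\log X,
\]
with an absolute constant.

Now consider a solution with $n>X^\eta$. If (ii) holds, then $\alpha\le X^{\eta/2}$, so $q^\alpha\le2^{n/2}$ for large $X$, and (i) holds too. By (i) and \eqref{eqn:close}, $|\theta-1|_\infty\le2y^{-\eps n/2}\le y^{-\eta n}$. Proposition \ref{prop:field} shows that each field contains $O_\eta(1)$ such $\theta$, and $\theta$ determines the pair. At most $X$ fields occur, so these solutions account for $O_\eta(X)$ pairs.

The total is $O(\eta^{1/60}X\log\log X)+O_\eta(X)$. Since $\eta$ can be taken arbitrarily small, the theorem follows.
\end{proof}

To prove that almost all pairs have no solution at all, one would have to exclude the solutions in which $n$ and $\alpha$ both exceed a power of $Cq$ and $q^\alpha>y^{(1-\eps)n}$. Theorem \ref{thm:every} bounds their number for each pair, but we have not ruled them out. For such a solution, $\theta$ need only be close to $1$ at the place $q$. Different pairs attached to the same field then use different places, and Proposition \ref{prop:field} cannot compare them.

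\end{document}
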